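\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}

\begin{document}
\title{A Short Proof of the Threshold Theorem for\\
LDPC Codes with Local and Global Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Ram and Cassuto on
LDPCL codes, which are LDPC codes whose sub-blocks can be decoded separately
(locally) or together (globally). The theorem states that a construction from
two ordinary degree-distribution pairs attains any prescribed local and global
thresholds on the binary erasure channel. The original proof first develops a
fixed-point theory for two-dimensional density evolution and a general
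threshold formula. We use neither, and instead compare each decoding iteration
with the previous one. One inequality shows that decoding fails above the
prescribed threshold, and three show that it succeeds below. The argument
needs no auxiliary lemma, allows a weaker condition on the joint code, and
gives the rate of convergence. Capacity-achieving sequences follow as a
corollary.
\end{abstract}

\section{Introduction}
\label{Sec:Intro}
A storage device should answer a typical read quickly, and should also survive
the occasional read that is much noisier. Short codes serve the first goal and
long codes serve the second. Ram and Cassuto \cite{RamCas18} serve both with a
single low-density parity-check (LDPC) code, called an \emph{LDPCL code}. Its
block is split into sub-blocks, each with its own \emph{local} checks, and
further \emph{joint} checks tie the sub-blocks together. The decoder turns to
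the joint checks only when the local ones do not suffice.

The main result of \cite{RamCas18}, Theorem~8 there, concerns the binary
erasure channel (BEC). Given targets $\epsilon_L<\epsilon_G$, it combines two
ordinary LDPC ensembles into an LDPCL ensemble whose local and global
belief-propagation (BP) thresholds are exactly $\epsilon_L$ and $\epsilon_G$.
With suitable components the rate approaches the capacity $1-\epsilon_G$.

Our objective is to prove this theorem directly from the definition of the
threshold. The idea is to measure the channel by the ratio
$\theta=\epsilon/\epsilon_G$. One global iteration then acts on the local
edges as one iteration of the local code at its own threshold, multiplied by
$\theta$ and by a correction factor. The correction factor is always at least
$1$, and when $\theta<1$ it tends to $1$. Hence the outcome of decoding is
decided by whether $\theta$ is above or below $1$.

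\subsection{Related Work}
\label{Sub:relate}
The proof in \cite{RamCas18} rests on seven preparatory results. Lemmas~2--4
there treat monotonicity and fixed points of density evolution, and Theorem~5
characterizes the threshold by fixed points. Lemmas~6 and~14 introduce an
implicitly defined curve that bounds the fixed points, and Theorem~7 expresses
the threshold through an infimum along that curve. The upper bound on the
global threshold is read from Theorem~7. The lower bound follows from Theorem~5
by excluding fixed points in three regions. The journal version
\cite{RamCas21}, which also treats more than two layers, keeps this preparatory
framework. We are not aware of an earlier proof that avoids it.

The ensemble, the construction and the theorem are all due to Ram and Cassuto,
and so are several ingredients of our argument. Our three estimates for
$\theta<1$ are quantitative counterparts of their three regions. Our estimate
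for $\theta>1$ corresponds to the fixed point on the horizontal axis in their
Appendix~D. The view that the joint checks change the channel seen by the
local code appears in their study of decoding schedules
\cite[Sec.~V]{RamCas18}. What we add is that, once the common factor $\theta$
is kept, the estimates apply to the iterates themselves. This removes the need
for all seven preparatory results.

For ordinary LDPC codes, comparing consecutive iterates is a textbook technique
\cite[Ch.~3]{RichUrb08}. Codes with two layers of checks were designed earlier
for the relay channel by Razaghi and Yu \cite{RazaYu07}. The quantity $x_s$ in
Definition~\ref{def:xs} is credited in \cite{RamCas18} to \cite{KudRichUrb11}.

\subsection{Contributions}
\label{Sub:contributions}
Sections~\ref{Sec:Pre} and~\ref{Sec:DE} only recall definitions. Our
contributions, all in Section~\ref{Sec:C1}, are the following.
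\begin{enumerate}
\item A self-contained proof of \cite[Theorem~8]{RamCas18} for arbitrary
component ensembles (Theorem~\ref{th:main}). The equality that
\cite{RamCas18} imposes on the threshold of the joint code is relaxed to an
inequality.
\item As a by-product, the bound $O((\epsilon/\epsilon_G)^l)$ on the erasure
probabilities after $l$ iterations (Remark~\ref{remark:rate}).
\item A short derivation of the gap-to-capacity bound and the
capacity-achieving sequences of \cite{RamCas18} (Section~\ref{sub:cap}).
\end{enumerate}

\section{Preliminaries}
\label{Sec:Pre}

\subsection{LDPC Ensembles}
An ordinary LDPC ensemble is specified by a pair $(\lambda,\rho)$ of
edge-perspective degree-distribution polynomials. These have non-negative
coefficients, and $\lambda(1)=\rho(1)=1$. Write
$\phi(x)=\lambda(1-\rho(1-x))$. The BP threshold on the BEC is
\cite[Ch.~3]{RichUrb08}
\begin{align*}
\epsilon^*(\lambda,\rho)=\inf_{x\in(0,1]}\frac{x}{\phi(x)}.
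\end{align*}
By the meaning of the infimum (and continuity at $x=0$),
\begin{subequations}
\begin{align}
\label{eq:below}
c\leq\epsilon^*(\lambda,\rho)&\quad\Longrightarrow\quad
c\,\phi(x)\leq x\ \text{ for all }x\in[0,1],\\
\label{eq:above}
c>\epsilon^*(\lambda,\rho)&\quad\Longrightarrow\quad
c\,\phi(z)>z\ \text{ for some }z\in(0,1].
\end{align}
\end{subequations}

\subsection{LDPCL Ensembles}
An LDPCL ensemble has $M$ sub-blocks of length $n$, and is specified by a local
pair $(\lambda_L,\rho_L)$, a joint pair $(\lambda_J,\rho_J)$, and a number
$P_0\in[0,1]$. Each sub-block receives its own independent Tanner graph with
the local degree distributions. A graph with the joint degree distributions is
then attached, through a random permutation, to a fraction $1-P_0$ of the $Mn$
variable nodes. The other variable nodes have no joint edges. The
node-perspective distributions of the local and joint variable degrees are
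\begin{align*}
\Lambda_L(x)=\frac{\int_0^x\lambda_L}{\int_0^1\lambda_L},\qquad
\Lambda_J(x)=P_0+(1-P_0)\frac{\int_0^x\lambda_J}{\int_0^1\lambda_J},
\end{align*}
and the design rate is
\begin{align}\label{eq:rate}
R=1-\frac{\int_0^1\rho_L}{\int_0^1\lambda_L}
-(1-P_0)\frac{\int_0^1\rho_J}{\int_0^1\lambda_J}.
\end{align}

\section{Decoding Thresholds}
\label{Sec:DE}
Local decoding uses the graph of one sub-block, so the local threshold is
$\epsilon^*_L=\epsilon^*(\lambda_L,\rho_L)$. Global decoding uses all the
checks. To describe it, let
\begin{align*}
\phi_i(x)=\lambda_i(1-\rho_i(1-x)),\qquad
\Phi_i(x)=\Lambda_i(1-\rho_i(1-x)),\qquad i\in\{L,J\}.
\end{align*}
These four polynomials are non-decreasing maps of $[0,1]$ into itself, and
$\Phi_J(0)=P_0$.

A variable node sends an erasure on an edge exactly when its channel output and
the messages on all its other edges are erased. Density evolution on the
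$BEC(\epsilon)$ therefore reads
\begin{subequations}\label{eq:DE}
\begin{align}
\label{eq:DEx}
x_l&=\epsilon\,\phi_L(x_{l-1})\,\Phi_J(y_{l-1}),\\
\label{eq:DEy}
y_l&=\epsilon\,\Phi_L(x_{l-1})\,\phi_J(y_{l-1}),
\end{align}
\end{subequations}
for $l\geq0$, with $x_{-1}=y_{-1}=1$. Here $x_l$ and $y_l$ are the erasure
probabilities on local and joint edges in iteration $l$, as $n\to\infty$. As in
\cite{RamCas18}, the global threshold is \emph{defined} by this recursion:
\begin{align*}
\epsilon^*_G=\sup\{\epsilon\in[0,1]\colon x_l\to0\text{ and }y_l\to0\}.
\end{align*}

\section{The Construction and Achieving Capacity}
\label{Sec:C1}
In this section we state the construction of Ram and Cassuto, prove that it has
the prescribed thresholds, and deduce that it can approach capacity. Fix targets
$0<\epsilon_L<\epsilon_G<1$.

\begin{definition}\label{def:xs}
For a local pair with threshold $\epsilon_L$, let
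\begin{align*}
x_s=\max\{x\in[0,1]\colon\epsilon_G\,\phi_L(x)\geq x\},\qquad
a_s=\Phi_L(x_s).
\end{align*}
\end{definition}

These are the numbers denoted by $x_s(\epsilon_G)$ and $a_s(\epsilon_G)$ in
\cite{RamCas18}. We have $x_s>0$ by \eqref{eq:above}, and
$x_s\leq\epsilon_G<1$. By maximality of $x_s$ (and continuity at $t=x_s$),
\begin{align}\label{eq:xs}
\epsilon_G\,\phi_L(t)\leq t,\qquad t\in[x_s,1].
\end{align}

\begin{construction}\label{Construct}~

\underline{Input:} targets $0<\epsilon_L<\epsilon_G<1$.
\begin{enumerate}
\item\label{item:local} Take a local pair with
$\epsilon^*(\lambda_L,\rho_L)=\epsilon_L$.
\item\label{item:joint} Take a joint pair with
$\epsilon^*(\lambda_J,\rho_J)\geq\epsilon_G\,a_s$.
\item Put $P_0=\epsilon_L/\epsilon_G$.
\end{enumerate}
\end{construction}

Construction~1 of \cite{RamCas18} is the case of equality in
item~\ref{item:joint}.

\begin{theorem}\label{th:main}
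Every ensemble produced by Construction~\ref{Construct} has
$\epsilon^*_L=\epsilon_L$ and $\epsilon^*_G=\epsilon_G$.
\end{theorem}

\begin{IEEEproof}
The first claim is item~\ref{item:local}. For the second, write
$\epsilon=\theta\epsilon_G$. Since $\epsilon_G=\epsilon_L/P_0$, equation
\eqref{eq:DEx} becomes
\begin{align}\label{eq:key}
x_l=\theta\cdot\frac{\Phi_J(y_{l-1})}{P_0}\cdot\epsilon_L\,\phi_L(x_{l-1}).
\end{align}

Let $\theta>1$. By \eqref{eq:above} there is $z\in(0,1]$ with
$\theta\epsilon_L\phi_L(z)>z$. Since $\Phi_J\geq P_0$, \eqref{eq:key} shows
that $x_{l-1}\geq z$ implies $x_l\geq z$. As $x_{-1}=1$, we get $x_l\geq z$ for
all $l$, and decoding fails.

Let $\theta<1$. Equation \eqref{eq:DEx}, the bound $\Phi_J\leq1$, and
\eqref{eq:xs} with $t=\max\{x_{l-1},x_s\}$ give
\begin{align}\label{eq:step1}
x_l\leq\theta\max\{x_{l-1},x_s\}.
\end{align}
Since $x_s>0$, there is thus an $l_0$ such that $x_l\leq x_s$ for all
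$l\geq l_0$. For $l>l_0$, equation \eqref{eq:DEy}, item~\ref{item:joint} and
\eqref{eq:below} give
\begin{align}\label{eq:step2}
y_l\leq\theta\,\epsilon_G\,a_s\,\phi_J(y_{l-1})\leq\theta\,y_{l-1},
\end{align}
so $y_l\to0$. Finally, \eqref{eq:key} and \eqref{eq:below} give
\begin{align}\label{eq:step3}
x_l\leq\theta\cdot\frac{\Phi_J(y_{l-1})}{P_0}\cdot x_{l-1}.
\end{align}
Since $\Phi_J(y_{l-1})\to\Phi_J(0)=P_0$, the coefficient of $x_{l-1}$ tends to
$\theta<1$. Hence $x_l\to0$, and decoding succeeds.
\end{IEEEproof}

\begin{remark}
The three estimates describe three phases of decoding. In \eqref{eq:step1} the
local checks bring the local erasure probability down to $x_s$ without help. In
\eqref{eq:step2} the joint checks clear the joint edges. In \eqref{eq:step3} the
local checks handle the erased nodes that have no joint edges. These nodes have
density $\epsilon P_0=\theta\epsilon_L$, which is also why no joint code can
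help when $\theta>1$.
\end{remark}

\begin{remark}\label{remark:rate}
The proof also shows that $x_l$ and $y_l$ are $O(\theta^l)$ for each fixed
$\theta\in(0,1)$. Indeed, \eqref{eq:step2} gives $y_l\leq\theta^{l-l_0}$ for
$l\geq l_0$. As $\Phi_J$ is a polynomial, there is $K\geq 0$ with
$\Phi_J(y)/P_0\leq1+Ky$ on $[0,1]$. Then \eqref{eq:step3} gives
\begin{align*}
x_l\leq\theta^{l-l_0}\prod_{j\geq0}\left(1+K\theta^j\right)
\leq e^{K/(1-\theta)}\,\theta^{l-l_0},\qquad l\geq l_0.
\end{align*}
\end{remark}

\subsection{Achieving Capacity}
\label{sub:cap}
For $i\in\{L,J\}$, let
\begin{align*}
\delta_i=\frac{\int_0^1\rho_i}{\int_0^1\lambda_i}-\epsilon^*(\lambda_i,\rho_i)
\end{align*}
be the additive gap to capacity of the ordinary ensemble $(\lambda_i,\rho_i)$.
Let $\delta=1-\epsilon^*_G-R$ be the gap of the LDPCL ensemble.

\begin{corollary}\label{cor:gap}
If the joint pair in Construction~\ref{Construct} has threshold
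$\epsilon_J\leq\epsilon_G$, then $\delta\leq\delta_L+(1-P_0)\delta_J$, with
equality when $\epsilon_J=\epsilon_G$.
\end{corollary}

\begin{IEEEproof}
By Theorem~\ref{th:main},
$\epsilon^*_G=\epsilon_G=\epsilon_L+(1-P_0)\epsilon_G$. By \eqref{eq:rate},
$1-R=\epsilon_L+\delta_L+(1-P_0)(\epsilon_J+\delta_J)$. Subtracting gives
$\delta=\delta_L+(1-P_0)(\delta_J+\epsilon_J-\epsilon_G)$.
\end{IEEEproof}

Since $a_s\leq1$, this covers the choice $\epsilon_J=\epsilon_Ga_s$ of
\cite[Lemma~9]{RamCas18}. For the same reason, the choice
$\epsilon_J=\epsilon_G$ is always allowed in item~\ref{item:joint}.

To reach capacity we need, as does \cite{RamCas18}, the following classical
result on ordinary LDPC codes \cite{Luby01}, \cite[Ch.~3]{RichUrb08}. For every
$e\in(0,1)$ there is a sequence of pairs $(\lambda^{(k)},\rho^{(k)})$, with
$\lambda^{(k)}(0)=0$, whose thresholds tend to $e$ and whose additive gaps to
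capacity tend to $0$.

\begin{corollary}\label{cor:cap}
For all $0<\epsilon_L<\epsilon_G<1$ there is a sequence of LDPCL ensembles whose
local thresholds tend to $\epsilon_L$, whose global thresholds tend to
$\epsilon_G$, and whose design rates tend to $1-\epsilon_G$.
\end{corollary}

\begin{IEEEproof}
Take the local pairs from such a sequence for $e=\epsilon_L$, and the joint
pairs from one for $e=\epsilon_G$. Call their thresholds $\epsilon_L^{(k)}$ and
$\epsilon_G^{(k)}$. For large $k$ we have
$0<\epsilon_L^{(k)}<\epsilon_G^{(k)}<1$. With
$P_0^{(k)}=\epsilon_L^{(k)}/\epsilon_G^{(k)}$, the $k$-th ensemble is an output
of Construction~\ref{Construct} for the targets $\epsilon_L^{(k)}$ and
$\epsilon_G^{(k)}$. By Theorem~\ref{th:main} these are its thresholds. By
Corollary~\ref{cor:gap} its rate is
$1-\epsilon_G^{(k)}-\delta_L^{(k)}-(1-P_0^{(k)})\delta_J^{(k)}$, which tends to
$1-\epsilon_G$.
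\end{IEEEproof}

\section{Summary}
\label{Sec:sum}
This paper proves the threshold theorem of Ram and Cassuto from the
density-evolution recursion alone. The failure of decoding above $\epsilon_G$
follows from $\Phi_J\geq P_0$. Its success below $\epsilon_G$ follows from the
three estimates \eqref{eq:step1}--\eqref{eq:step3}, which use the definition of
$x_s$, the joint threshold and the local threshold once each. The general
formula of \cite[Theorem~7]{RamCas18}, which we do not reprove, remains useful
for evaluating arbitrary LDPCL ensembles. It is not needed to analyze the
construction or to achieve capacity.

\begin{thebibliography}{9}

\bibitem{RamCas18}
E.~Ram and Y.~Cassuto, ``LDPC codes with local and global decoding,''
arXiv:1801.03951; presented in part at the \emph{IEEE Int. Symp. Inf. Theory},
2018. Result numbers refer to the extended arXiv version.

\bibitem{RamCas21}
E.~Ram and Y.~Cassuto, ``Design of bilayer and multi-layer LDPC ensembles from
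individual degree distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~67,
no.~11, pp.~7096--7109, 2021; arXiv:2010.14758.

\bibitem{RichUrb08}
T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University
Press, 2008.

\bibitem{RazaYu07}
P.~Razaghi and W.~Yu, ``Bilayer low-density parity-check codes for
decode-and-forward in relay channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~53, no.~10, pp.~3723--3739, 2007.

\bibitem{KudRichUrb11}
S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Threshold saturation via spatial
coupling: Why convolutional LDPC ensembles perform so well over the BEC,''
\emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, pp.~803--834, 2011.

\bibitem{Luby01}
M.~G. Luby, M.~Mitzenmacher, M.~A. Shokrollahi, and D.~A. Spielman, ``Efficient
erasure correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~2,
pp.~569--584, 2001.

\end{thebibliography}
\end{document}
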